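\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mean}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

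\title{\textsc{Weights, Poisson noise and nets of local algebras beyond free fields on four-dimensional de Sitter spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a net of von Neumann algebras over the four-dimensional de Sitter spacetime which satisfies the axioms of a vacuum theory and is not contained in any theory of generalized free fields. This net, called \emph{the Poisson net}, is local and de Sitter covariant. It has a unique vacuum, which is cyclic for every open region and satisfies the geodesic KMS condition. The local algebras are generated by groups of unitaries, and the vacuum is the exponential of an invariant weight of the massless minimally coupled field. It is therefore infinitely divisible, and it is not Gaussian. We prove that the Poisson net cannot be embedded in any system of Bose and Fermi generalized free fields, whatever their number, spin and mass spectrum, even if massless scalars with a compactified zero mode are allowed. The obstruction is a noncommutativity at large timelike distances which is invisible in the vacuum and is revealed by conditioning on a recurrent event.
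\end{abstract}

\tableofcontents

\section{Introduction}
\label{I}

In algebraic quantum field theory a model is a net of operator algebras, indexed by the regions of a spacetime, which is local, covariant and has a stable invariant state \cite{Haa}. On the Minkowski spacetime stability is expressed by the spectrum condition. On the de Sitter spacetime its place is taken by the geodesic KMS condition: every inertial observer finds the vacuum in equilibrium at the Gibbons--Hawking temperature \cite{BB,BEM}.

Locality and covariance alone are easy to arrange, and the difficulty is to make them coexist with stability. In low dimensions this has been done for many interacting models, see \cite{Sum} for a review and \cite{BJM} for the de Sitter case. In four dimensions the supply of examples is poor. There are the generalized free fields, and there is what can be found inside them: Wick polynomials, fixed points of symmetry groups, and subnets in general. Hence, behind the problem of constructing a given interaction, there is a more elementary one.
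\begin{quote}
\emph{Is there a four-dimensional vacuum theory which is not contained in a theory of generalized free fields?}
\end{quote}

Several constructions have come close. The Wightman fields found by Read in all dimensions \cite{Rea} were shown by Rehren to belong to the Borchers class of generalized free fields \cite{Reh}. Deformations give new stable nets, also on curved spacetimes, but their observables are localized in wedges \cite{BLS,DLM}. Hegerfeldt singled out the class of infinitely divisible fields, which contains the generalized free ones \cite{Heg}, and non-Gaussian models of this kind have been obtained from Poisson noise, but at the price of an indefinite metric \cite{AGW}. To the best of our knowledge, the question has remained open both on the Minkowski and on the de Sitter spacetime.\smallskip

In this paper we answer it affirmatively for the de Sitter spacetime (Theorem \ref{D:main}). We do not settle the Minkowski case, and we do not claim that our model has a Lagrangian self-interaction.

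The starting point is a well known pathology. The massless minimally coupled scalar field has no de Sitter invariant Fock vacuum \cite{All}, but it has an invariant wave function of infinite norm \cite{KG}. We regard the latter as a \emph{weight} $\psi$ on a net of non-unital algebras. The unitaries $u$ such that $u-1$ has finite weight form a local and covariant net of groups, on which
\[
u\mapsto \exp\big(s\,\psi(u-1)\big)\ ,\qquad s>0\ ,
\]
is a normalized positive definite function. The associated net of von Neumann algebras is \emph{the Poisson net}. It may be pictured as a gas of infinitely many massless fields, whose zero modes are the points of a Poisson process on the real line. The general mechanism is described in Section \ref{B} and the weight in Section \ref{C}.

The main point is to show that this net is new. Non-vanishing truncated functions prove nothing in this respect, since Wick polynomials have them too. We use instead the behaviour of commutators along the worldline of a geodesic observer. In a free theory there is a dense algebra on which time translates commute asymptotically \emph{in norm}, up to phases (Section \ref{A}). The commutator of the massless field, on the contrary, tends to a non-zero constant inside the light cone. In the Poisson net this is noticed only when the same member of the gas is observed at the times $0$ and $t$. That event has probability of order $t^{-1/2}$, so it disappears from vacuum expectation values. However, $t^{-1/2}$ is not integrable. We show in Section \ref{D} that the states conditioned on the event, once averaged over $t$, are uniformly normal, and this contradicts the existence of an ambient free theory.

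Some of our tools are classical. The exponentiation of a conditionally positive function on Fock space goes back to Streater and Araki, see \cite{Ara,Par}. For a von Neumann algebra with a weight it is the noncommutative Poisson suspension of Junge and of Marrakchi and Vaes, see \cite{MV}. Nets of algebras are obtained from causal and covariant nets of groups in \cite{CRV}. Finally, the estimate of Section \ref{D} is a noncommutative version of the second moment bound for occupation times of a recurrent process \cite{DK}, known in infinite ergodic theory as the R\'enyi inequality \cite{Aar}.

\section{Vacuum nets and free systems}
\label{A}

In this section we fix the axioms and make precise what it means to be contained in a free theory. We then isolate the one property of free theories that we shall need. Scalar products are linear in the second variable.

\subsection{Nets over the de Sitter spacetime}
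\label{Aa}

Let $x\cdot y=-x_0y_0+x_1y_1+\dots+x_4y_4$ on $\bR^5$. The de Sitter spacetime is $\dS:=\{x\,|\,x\cdot x=1\}$, and its symmetry group is $G:=SO_0(1,4)$. Two points are spacelike separated if, and only if, $x\cdot y<1$. The \emph{wedge} $W:=\{x\in\dS\,|\,x_1>|x_0|\}$ is the causal completion of a timelike geodesic. We use on it the coordinates
\[
x=(\varrho\sinh\tau,\ \varrho\cosh\tau,\ x_\perp)\ ,\qquad \varrho=(1-|x_\perp|^2)^{1/2}\ ,
\]
and denote by $\Lambda_t\in G$ the boost $\tau\mapsto\tau+t$. Given an action $\alpha$ of $G$, we write $\alpha_t$ for $\alpha_{\Lambda_t}$.

Let $S:=\{z\in\bC\,|\,0\le\Im z\le2\pi\}$. A functional $\varphi$ on a $^*$-algebra is \emph{KMS} for $\alpha_t$ if for all $A,B$ there is a bounded continuous function $F_{A,B}$ on $S$, holomorphic in the interior, such that
\begin{equation}
\label{A:kms}
F_{A,B}(t)=\varphi(A\,\alpha_t(B))\ ,\qquad F_{A,B}(t+2\pi i)=\varphi(\alpha_t(B)\,A)\ ,\qquad t\in\bR\ .
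\end{equation}

\begin{definition}
\label{A:net}
A \textbf{vacuum net} is an inclusion preserving map $o\mapsto\cA(o)$, from the non-empty open subsets of $\dS$ to the von Neumann algebras on a Hilbert space $\cH$, with the following properties.
\begin{itemize}
\item[(i)] $\cA(o_1)$ and $\cA(o_2)$ commute when $o_1$ and $o_2$ are spacelike separated.
\item[(ii)] There is a strongly continuous unitary representation $U$ of $G$ such that $\alpha_g:=\mathrm{Ad}\,U(g)$ maps $\cA(o)$ onto $\cA(go)$.
\item[(iii)] Up to a phase there is a unique $U$-invariant unit vector $\Omega$, and it is cyclic for every $\cA(o)$.
\item[(iv)] The state $\omega:=\ip{\Omega}{\,\cdot\,\Omega}$ is KMS for $\alpha_t$ on $\cA(W)$.
\end{itemize}
\end{definition}

By (iv), $\alpha_t$ is the modular group of $(\cA(W),\Omega)$ up to a rescaling of $t$. We shall use Takesaki's theorem \cite{Tak} in the following form. Let $\Omega$ be cyclic and separating for $\cM$, and let $\cM_1\subseteq\cM$ be a von Neumann subalgebra stable under the modular group. Then there is a normal conditional expectation $E:\cM\to\cM_1$ with $E(y)e=eye$, where $e$ is the projection onto $\overline{\cM_1\Omega}$. In particular, an element $y\in\cM$ with $y\Omega\in\overline{\cM_1\Omega}$ belongs to $\cM_1$.

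\begin{remark}
The weak additivity assumed in \cite{BB} follows from Definition \ref{A:net}. In fact, by Takesaki's theorem, $\cA(W)$ is generated by the boosts of any $\cA(o)$ with $o\subseteq W$, and $\cA(-W)=\cA(W)'$. Moreover $\cA(W)$ is a factor, because its centre is fixed by the boosts and a boost invariant vector is $G$-invariant \cite{HM}. So the translates of any local algebra generate all the bounded operators on $\cH$.
\end{remark}

\subsection{Free systems}
\label{Ab}

Our obstruction involves a single wedge. We therefore define free theories by a property of their wedge algebra, which also makes the class very large.

\begin{definition}
\label{A:free}
Let $\cM$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$, and let $U_t$ be a strongly continuous unitary group fixing $\Omega$ such that $\alpha_t:=\mathrm{Ad}\,U_t$ preserves $\cM$. We call $(\cM,\alpha,\Omega)$ a \textbf{free system} if
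\begin{itemize}
\item[(i)] the state $\omega$ defined by $\Omega$ is KMS, and $U_t$ tends weakly to the projection onto $\bC\Omega$ as $|t|\to\infty$;
\item[(ii)] $\cM$ is generated by an $\alpha$-invariant group $\cV$ of unitaries such that, for all $v,v'\in\cV$, there is a phase $\chi(v,v')$ with
\begin{equation}
\label{A:chi}
\lim_{t\to+\infty}\|v\,\alpha_t(v')-\chi(v,v')\,\alpha_t(v')\,v\|=0\ .
\end{equation}
\end{itemize}
A vacuum net is \textbf{contained in a free theory} if there is a unital normal embedding of $\cA(W)$ into a free system which intertwines the automorphisms $\alpha_t$ and preserves the states.
\end{definition}

\begin{remark}
\label{A:ex}
Consider any family of Bose and Fermi generalized free fields in a de Sitter vacuum. Its one-particle space carries a unitary representation of the covering group of $G$ without invariant vectors. Let $\cV$ be generated by the Weyl operators and the normalized Majorana operators localized in $W$. Their (anti)commutators are determined by matrix coefficients of the one-particle representation, and these vanish at infinity by the Howe--Moore theorem \cite{HM}. So the wedge algebra is a free system, with $\chi=\pm1$. No restriction on the number of fields, their spins or their masses is needed. Tensor products of free systems are again free, and further examples, with other phases $\chi$, will appear in Remark \ref{C:compact}. Any vacuum net which is a covariant subnet of one of these models is contained in a free theory.
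\end{remark}

Note that $\chi$ is multiplicative in each variable and does not change when a variable is moved by $\alpha_t$. The next result says that, in a free system, asymptotic commutativity on the vacuum comes from asymptotic commutativity in norm.

\begin{lemma}
\label{A:norm}
Let $(\cM,\alpha,\Omega)$ be a free system and $\cV_0\subseteq\cM$ a group of unitaries such that $\|[x,\alpha_t(y)]\Omega\|\to0$ as $t\to+\infty$, for all $x,y\in\cV_0$. Then there are unital $^*$-subalgebras $\cM_1,\cM_2$ of $\cM$, whose weak closures both contain $\cV_0$, such that
\[
\lim_{t\to+\infty}\|[x,\alpha_t(y)]\|=0\ ,\qquad x\in\cM_1\ ,\ y\in\cM_2\ .
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is cyclic for $\cM'$, property (i) gives $\alpha_t(z)\to\omega(z)1$ weakly as $|t|\to\infty$, for any $z\in\cM$. Thus $\omega(\alpha_t(v')^*v\,\alpha_t(v'))=\omega(v'^*\alpha_{-t}(v)v')$ tends to $\omega(v)$, whereas by (\ref{A:chi}) it tends to $\chi(v,v')\omega(v)$. So $\omega(v)=0$ unless $\chi(v,\cdot)=1$. In the same way $\omega(v')=0$ unless $\chi(\cdot,v')=1$.

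Let $P_\mu$ be the projection onto the closed span of the vectors $v\Omega$ with $\chi(v,\cdot)=\mu$, and let $Q_\nu$ be the one defined by the condition $\chi(\cdot,v)=\nu$. By the above, each of these two families is an orthogonal resolution of the identity. The number $\chi(v,v')$ depends only on $\mu=\chi(v,\cdot)$ and $\nu=\chi(\cdot,v')$, and we denote it by $\chi_{\mu\nu}$. We claim that
\begin{equation}
\label{A:limit}
\lim_{t\to+\infty}\|[x,\alpha_t(y)]\Omega\|^2=\sum_{\mu,\nu}|\chi_{\mu\nu}-1|^2\,\|P_\mu x\Omega\|^2\,\|Q_\nu y\Omega\|^2\ ,\qquad x,y\in\cM\ .
\end{equation}
If $x$ and $y$ lie in the linear span of $\cV$, group their terms as $x=\sum x_\mu$ and $y=\sum y_\nu$. The commutator differs from $\sum(\chi_{\mu\nu}-1)\alpha_t(y_\nu)x_\mu$ by an operator tending to $0$ in norm, and
\[
\ip{\alpha_t(y_\nu)x_\mu\Omega}{\alpha_t(y_{\nu'})x_{\mu'}\Omega}\ \longrightarrow\ \ip{y_\nu\Omega}{y_{\nu'}\Omega}\,\ip{x_\mu\Omega}{x_{\mu'}\Omega}\ .
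\]
This proves (\ref{A:limit}) for such elements. Now let $x,y$ be contractions of $\cM$ and $\varepsilon>0$. Take $x',y'\in\cM'$ with $\|(x-x')\Omega\|,\|(y-y')\Omega\|<\varepsilon$. By Kaplansky's theorem there are contractions $x_0,y_0$ in the span of $\cV$ such that $\|(x-x_0)\Omega\|$ and $\|(y-y_0)\Omega\|$ are smaller than $\varepsilon/(1+\|x'\|+\|y'\|)$. Then, for every $t$,
\[
\|(x\alpha_t(y)-x_0\alpha_t(y_0))\Omega\|\le 2\varepsilon+\|\alpha_t(y')(x-x_0)\Omega\|+\|(y-y_0)\Omega\|\le4\varepsilon\ ,
\]
and the same holds for the opposite order. Since the right hand side of (\ref{A:limit}) is continuous in $x\Omega$ and $y\Omega$, the claim follows.

Let $\cV_1$ be the subgroup of $\cV$ generated by those $v$ for which $P_{\chi(v,\cdot)}\cV_0\Omega\ne\{0\}$, and define $\cV_2$ likewise by means of $Q_{\chi(\cdot,v)}$. Both groups are $\alpha$-invariant. By (\ref{A:limit}) and the hypothesis, $\chi=1$ on $\cV_1\times\cV_2$. Let $\cM_j$ be the linear span of $\cV_j$. Then $\cV_0\Omega\subseteq\overline{\cM_j\Omega}$, so $\cV_0\subseteq\cM_j''$ by Takesaki's theorem, and the assertion on commutators is (\ref{A:chi}).
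\end{proof}

\section{Vacuum nets from local weights}
\label{B}

We now show that a theory whose vacuum has infinite norm gives rise to a vacuum net. We first pass from the algebras of the given theory to groups of unitaries, and then represent these groups on a Fock space.

\subsection{Local weights}
\label{Ba}

Let $o\mapsto\cB(o)$ be an inclusion preserving family of $^*$-subalgebras of a $^*$-algebra $\cB=\cB(\dS)$, not necessarily unital. We assume that spacelike separated algebras commute and that $G$ acts by automorphisms with $\alpha_g(\cB(o))=\cB(go)$. A Hermitian functional $\psi$ on $\cB$ with $\psi(A^*A)\ge0$ defines a Hilbert space $\cK$ and a linear map $\eta:\cB\to\cK$ with dense range, such that $\ip{\eta(A)}{\eta(B)}=\psi(A^*B)$.

\begin{definition}
\label{B:weight}
We call $\psi$ a \textbf{local weight} if
\begin{itemize}
\item[(i)] $\pi(A)\eta(B):=\eta(AB)$ defines a bounded operator for each $A\in\cB$;
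\item[(ii)] $\psi$ is $G$-invariant, and the representation $U_1(g)\eta(A):=\eta(\alpha_g(A))$ is strongly continuous;
\item[(iii)] $\psi$ is KMS on $\cB(W)$, and $\psi(A\,\alpha_t(B))\to0$ as $|t|\to\infty$ for $A,B\in\cB(W)$;
\item[(iv)] $\eta(\cB(o))$ is dense in $\cK$ for every $o$.
\end{itemize}
\end{definition}

To form exponentials and time averages we complete the algebras. The map
\[
A\mapsto\begin{pmatrix}0&\langle\eta(A^*)|&\psi(A)\\0&\pi(A)&|\eta(A)\rangle\\0&0&0\end{pmatrix}
\]
is a homomorphism from $\cB$ to the bounded operators on $\bC\oplus\cK\oplus\bC$. It turns the involution into $T\mapsto JT^\dagger J$, where $\dagger$ is the Hilbert space adjoint and $J$ exchanges the two copies of $\bC$. It turns $\alpha_g$ into the conjugation by $1\oplus U_1(g)\oplus1$. We denote by $\overline\cB(o)$ the weak operator closure of the image of $\cB(o)$, and keep the symbols $^*$, $\alpha$, $\pi$, $\eta$, $\psi$ for the extensions. These algebras are local and covariant, and matrix multiplication gives
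\begin{equation}
\label{B:rules}
\eta(AB)=\pi(A)\eta(B)\ ,\qquad \psi(AB)=\ip{\eta(A^*)}{\eta(B)}\ .
\end{equation}

The functional $\psi$ is KMS on $\overline\cB(W)$. Indeed, a real subspace of $\cK\oplus\cK$ has the same weak and norm closures. So for $A\in\overline\cB(W)$ the pair $(\eta(A),\eta(A^*))$ is a norm limit of such pairs coming from $\cB(W)$. By (\ref{B:rules}) and the three lines theorem, the corresponding functions (\ref{A:kms}) converge uniformly on $S$. For the same reason $\sup_S|F_{A,B}|\le\|A\|\,\|B\|$.

\subsection{The Poisson net}
\label{Bb}

The \emph{local groups} of the weight are
\[
\cU(o):=\{u\in1+\overline\cB(o)\,|\,u^*u=uu^*=1\}\ .
\]
Let $\cH$ be the symmetric Fock space over $\cK$, with exponential vectors $\re(\xi)$, so that $\ip{\re(\xi)}{\re(\zeta)}=e^{\ip{\xi}{\zeta}}$. Set $\Omega:=\re(0)$ and let $U$ be the second quantization of $U_1$. We fix $s>0$ and define
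\begin{equation}
\label{B:rho}
\rho(u)\,\re(\xi):=\exp\big(s\psi(u-1)+\sqrt s\,\ip{\eta(u^*-1)}{\xi}\big)\ \re\big(\pi(u)\xi+\sqrt s\,\eta(u-1)\big)\ .
\end{equation}
This preserves scalar products, because $\pi(u)^*\eta(u-1)=-\eta(u^*-1)$ and $\|\eta(u-1)\|^2=-\psi(u-1)-\psi(u^*-1)$. The identity $uv-1=(u-1)+(v-1)+(u-1)(v-1)$ and (\ref{B:rules}) give $\rho(u)\rho(v)=\rho(uv)$. So $\rho$ is a unitary representation of $\cU(\dS)$, and
\begin{equation}
\label{B:state}
U(g)\rho(u)U(g)^*=\rho(\alpha_g(u))\ ,\qquad \omega(\rho(u))=\exp\big(s\,\psi(u-1)\big)\ .
\end{equation}
We call $\cA_s(o):=\rho(\cU(o))''$ \textbf{the Poisson net} of $\psi$ with intensity $s$.

\begin{theorem}
\label{B:net}
The Poisson net of a local weight is a vacuum net.
\end{theorem}

\begin{proof}
Locality and covariance are inherited from the groups. By (iii) and (iv) of Definition \ref{B:weight}, $U_1(\Lambda_t)\to0$ weakly. Hence $U(\Lambda_t)$ tends weakly to the projection onto $\bC\Omega$, and the vacuum is unique.

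Let $A_1,\dots,A_n\in\cB(o)$ be Hermitian. By (\ref{B:rho}), the vector $\rho(e^{ir_1A_1}\cdots e^{ir_nA_n})\Omega$ depends smoothly on $r$. Its derivative $\partial_{r_1}\cdots\partial_{r_n}$ at $r=0$ has at most $n$ particles, and its $n$-particle component is a non-zero multiple of the symmetrization of $\eta(A_1)\otimes\dots\otimes\eta(A_n)$. Since the Hermitian elements span $\cB(o)$, property (iv) and induction on $n$ show that $\Omega$ is cyclic for $\cA_s(o)$.

Finally, for $u,v\in\cU(W)$ the function
\begin{equation}
\label{B:kms}
z\mapsto\exp\big(s\psi(u-1)+s\psi(v-1)+sF_{u-1,v-1}(z)\big)
\end{equation}
satisfies (\ref{A:kms}) for the pair $\rho(u),\rho(v)$. The KMS property passes from the span of $\rho(\cU(W))$ to its weak closure by Kaplansky's theorem and the three lines theorem.
\end{proof}

\subsection{Fields}
\label{Bc}

For $A\in\overline\cB(\dS)$ we define, on the vectors with finitely many particles,
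\[
N(A):=\rd\Gamma(\pi(A))+\sqrt s\,\mathsf a^*(\eta(A))+\sqrt s\,\mathsf a(\eta(A^*))+s\,\psi(A)\ ,
\]
where $\mathsf a^*$ and $\mathsf a$ are the creation and annihilation operators. Differentiating (\ref{B:rho}) one sees that, for $A=A^*\in\overline\cB(o)$, the self-adjoint generator of $r\mapsto\rho(e^{irA})$ extends $N(A)$. It is affiliated with $\cA_s(o)$, and we denote it by the same symbol. The canonical commutation relations give $[N(A),N(B)]=N([A,B])$, and differentiating (\ref{B:state}) gives
\begin{equation}
\label{B:moments}
\omega\big(N(A_1)\cdots N(A_n)\big)=\sum_{\sigma}\ \prod_{\{j_1<\dots<j_k\}\in\sigma}s\,\psi(A_{j_1}\cdots A_{j_k})\ ,
\end{equation}
where $\sigma$ runs over the partitions of $\{1,\dots,n\}$. So the truncated functions are $s\,\psi(A_1\cdots A_n)$. As they are proportional to $s$, the theory is infinitely divisible.

We call $A\in\overline\cB(W)$ \emph{entire} if $t\mapsto\alpha_t(A)$ extends to a norm holomorphic function on $\bC$. If $X$ is a polynomial in fields $N(A)$ with entire arguments, we define $\alpha_z(X)$ by acting on the arguments.

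\begin{lemma}
\label{B:swap}
For such a polynomial $X$ and for any $y\in\cA_s(W)$,
\[
\ip{X\Omega}{yX\Omega}=\ip{y^*\Omega}{X\,\alpha_{2\pi i}(X^*)\,\Omega}\ .
\]
\end{lemma}

\begin{proof}
Both sides are linear and weakly continuous in $y$, so we may take $y=\rho(u_0)$. Insert $u=u_0\,e^{ir_1A_1}\cdots e^{ir_nA_n}$ and $v=e^{ir'_1B_1}\cdots e^{ir'_kB_k}$ in (\ref{B:kms}). The result is smooth in $(r,r')$ for the supremum norm on $S$. Differentiating at $0$ and taking linear combinations, we find that $t\mapsto\ip{y^*\Omega}{X\alpha_t(X^*)\Omega}$ has a continuation to $S$ whose value at $2\pi i$ is $\ip{X\Omega}{yX\Omega}$. This continuation coincides with the entire function $z\mapsto\ip{y^*\Omega}{X\alpha_z(X^*)\Omega}$.
\end{proof}

\section{The weight of the massless scalar field}
\label{C}

In this section we construct a local weight from the massless minimally coupled field and determine the size of its correlations at large times.

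\subsection{The two-point kernel}
\label{Ca}

Let $\cD$ be the space of real test functions on $\dS$, with the action $\alpha_gf:=f\circ g^{-1}$. We call $q(f):=\int f$ the \emph{charge} of $f$, and we set $\kappa:=1/8\pi^2$.

Let $w_m$ be the two-point function of the scalar field of mass $m>0$ in the Bunch--Davies vacuum. It is positive and invariant, and its imaginary part vanishes at spacelike separation. We need the following known fact \cite{All,AF}. There are numbers $\lambda_m=3\kappa/m^2+O(1)$ such that
\begin{equation}
\label{C:mass}
\lim_{m\to0}\big(w_m(f,h)-\lambda_m\,q(f)q(h)\big)=w(f,h)\ ,\qquad f,h\in\cD\ ,
\end{equation}
where $w$ is the Wightman boundary value of the kernel $k(x\cdot y)$, with
\[
k(Z):=\kappa\Big(\frac1{1-Z}-\log(1-Z)\Big)\ ,\qquad Z\in\bC\setminus[1,\infty)\ .
\]
In particular $w$ is Hermitian and invariant, and $\Im w$ vanishes at spacelike separation.

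\begin{lemma}
\label{C:kernel}
Let $f,h\in\cD$ be supported in $W$. Then $t\mapsto w(f,\alpha_th)$ extends to a continuous function $w_z(f,h)$ on $S$, holomorphic in the interior, with $w_{t+2\pi i}(f,h)=w(\alpha_th,f)$. There are real linear functionals $\ell_\pm$ such that, uniformly in $\Im z$,
\begin{equation}
\label{C:asym}
w_z(f,h)=\mp\kappa(z-i\pi)\,q(f)q(h)+\ell_\pm(f)q(h)+q(f)\ell_\mp(h)+o(1)\ ,\qquad \Re z\to\pm\infty\ .
\end{equation}
\end{lemma}

\begin{proof}
For $x,x'\in W$ we have $Z:=x\cdot\Lambda_zx'=\varrho\varrho'\cosh(z+\tau'-\tau)+x_\perp\cdot x'_\perp$. In the interior of $S$ the hyperbolic cosine omits $[1,\infty)$. So does $Z$, because $\varrho\varrho'+x_\perp\cdot x'_\perp\le1$. Thus $k(Z)$ is holomorphic there, with polynomial growth at the boundary, and its two boundary values are the two orderings of the Wightman prescription \cite{BM}. Smearing in $\tau'$ gives the first assertion. As $\Re z\to\pm\infty$ we have $(1-Z)^{-1}\to0$ and
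\[
\log(1-Z)=\pm(z-i\pi+\tau'-\tau)+\log(\varrho\varrho'/2)+o(1)\ ,
\]
uniformly on the supports; the branch is fixed by the fact that the logarithm is real for $\Im z=\pi$. This is (\ref{C:asym}) with $\ell_\pm(f):=-\kappa\int(\log(\varrho/\sqrt2)\mp\tau)f$.
\end{proof}

The real part of (\ref{C:asym}) says that the zero mode diffuses. The imaginary part says that the commutator does not decay:
\begin{equation}
\label{C:tail}
\lim_{t\to\pm\infty}\Im w(f,\alpha_th)=\pm\pi\kappa\,q(f)q(h)\ .
\end{equation}

\begin{remark}
\label{C:compact}
As $m\to0$, the Bunch--Davies expectation value of the Weyl operator of $f$ tends to $e^{-w(f,f)/2}$ if $q(f)=0$, and to $0$ otherwise. Restricting the charges to a subgroup of $\bR$, one obtains the massless field with a compactified zero mode. By Lemma \ref{C:kernel} its wedge algebra is a free system, with $\chi=\exp(-2\pi i\kappa\,q(f)q(h))$. This is why arbitrary phases are allowed in Definition \ref{A:free}.
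\end{remark}

\subsection{Construction of the weight}
\label{Cb}

Consider the finite complex measures on $\cD$ that are carried by finite-dimensional subspaces. They form a $^*$-algebra under the twisted convolution determined by the Weyl relations for point masses,
\[
\delta_f\,\delta_h=e^{-i\Im w(f,h)}\,\delta_{f+h}\ ,\qquad \delta_f^*=\delta_{-f}\ .
\]
We call a measure \emph{elementary} if it is the image of $\phi(a)\,\rd^na$, with $\phi$ continuous and compactly supported, under an affine map $a\mapsto f(a)\in\cD$ along which the charge is not constant. After an affine change of variables we may assume that $q(f(a))=a_1$. Let $\cB(o)$ be the linear span of the elementary measures for which all the $f(a)$ are supported in $o$. This is a local and covariant family of $^*$-algebras, and $\cB(o)$ is stable under multiplication by $\delta_h$ for $h$ supported in $o$.

For $A\in\cB$, the image of $e^{-w(f,f)/2}A(\rd f)$ under $q$ has a continuous density on $\bR$. We define $\psi(A)$ to be its value at $0$:
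\begin{equation}
\label{C:psi}
\psi(A):=\int\delta(q(f))\,e^{-w(f,f)/2}\,A(\rd f)\ .
\end{equation}
The Weyl relations give
\begin{equation}
\label{C:npoint}
\psi(A_1\cdots A_n)=\int\delta\Big(\sum_jq(f_j)\Big)\exp\Big(-\frac12\sum_jw(f_j,f_j)-\sum_{i<j}w(f_i,f_j)\Big)\prod_jA_j(\rd f_j)\ .
\end{equation}

\begin{lemma}
\label{C:decay}
Given $A_1,\dots,A_n\in\cB(W)$, there is a constant $C$ such that
\begin{equation}
\label{C:bound}
\big|\psi\big(\alpha_{t_1}(A_1)\cdots\alpha_{t_n}(A_n)\big)\big|\le C\prod_{l=1}^{n-1}\big(1+t_{(l+1)}-t_{(l)}\big)^{-1/2}
\end{equation}
for all real $t_1,\dots,t_n$, where $t_{(1)}\le\dots\le t_{(n)}$ is their increasing rearrangement.
\end{lemma}

\begin{proof}
We may take the $A_j$ elementary, so that the $f_j$ range over compact subsets of finite-dimensional spaces. Put $q_j:=q(f_j)$ and $F:=\sum\alpha_{t_j}f_j$. The exponential in (\ref{C:npoint}) has modulus $e^{-w(F,F)/2}$. Let $p_l$ be the sum of the charges at the $l$ earliest times. When $\sum q_j=0$, Lemma \ref{C:kernel} gives
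\[
w(F,F)=-\kappa\sum_{i,j}|t_i-t_j|\,q_iq_j+O(1)=2\kappa\sum_{l=1}^{n-1}\big(t_{(l+1)}-t_{(l)}\big)\,p_l^2+O(1)\ ,
\]
uniformly in the times. The variables $p_1,\dots,p_{n-1}$ are linear coordinates on the hyperplane $\sum q_j=0$, and the densities are bounded with compact support. Integrating over these variables yields (\ref{C:bound}).
\end{proof}

\begin{proposition}
\label{C:weight}
The functional $\psi$ is a local weight.
\end{proposition}

\begin{proof}
Hermiticity, invariance and the continuity of $g\mapsto\psi(A^*\alpha_g(B))$ are read off from (\ref{C:psi}) and (\ref{C:npoint}).

\emph{Positivity and boundedness.} Let $\Phi_m$ be the field of mass $m$, with vacuum state $\omega_m$, and set $\pi_m(A):=\int e^{i\Phi_m(f)}A(\rd f)$. Then $\pi_m(A^*)=\pi_m(A)^*$, and $\|\pi_m(A)\|$ is at most the total variation $\|A\|_1$. The vacuum expectation value of $\pi_m(A_1)\cdots\pi_m(A_n)$ is given by (\ref{C:npoint}) with two changes: $w$ is replaced by $w_m-\lambda_m\,q\otimes q$, and $\delta(p)$ by $e^{-\lambda_mp^2/2}$. Hence, by (\ref{C:mass}),
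\begin{equation}
\label{C:approx}
\psi(A_1\cdots A_n)=\lim_{m\to0}\ (\lambda_m/2\pi)^{1/2}\ \omega_m\big(\pi_m(A_1)\cdots\pi_m(A_n)\big)\ .
\end{equation}
It follows that $\psi(B^*B)\ge0$ and $\psi(B^*A^*AB)\le\|A\|_1^2\,\psi(B^*B)$.

\emph{The KMS condition.} For $A,B\in\cB(W)$ define
\[
F_{A,B}(z):=\int\delta\big(q(f)+q(h)\big)\,e^{-w(f,f)/2-w(h,h)/2-w_z(f,h)}\,A(\rd f)\,B(\rd h)\ .
\]
On the domain of integration $\Re w_z(f,h)=\kappa|\Re z|\,q(f)^2+O(1)$, so the integrand is bounded on $S$. By Lemma \ref{C:kernel} this function satisfies (\ref{A:kms}). It vanishes at infinity on the real axis by Lemma \ref{C:decay}.

\emph{Density.} We adapt the Reeh--Schlieder argument of \cite{BB}. By covariance we may assume $o\Subset W$, that is, $o$ has compact closure in $W$. Let $\xi\perp\eta(\cB(o))$ and $o_1\Subset o$. We claim that
\begin{equation}
\label{C:rs}
U_1(g)\xi\perp\eta(\cB(o_1))\ ,\qquad g\in G\ .
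\end{equation}
Let $\Lambda'_t$ be the boosts of a translate of $W$ containing the closure of $o$, and let $A\in\cB(o_1)$. By the KMS condition, $t\mapsto U_1(\Lambda'_t)\eta(A)$ extends continuously to $0\le\Im t\le\pi$ and holomorphically to the interior. Its scalar product with $\xi$ vanishes for small real $t$, hence for all $t$. The boosts of this kind include the conjugates of $\Lambda_t$ by a neighbourhood of the identity, so they generate the connected simple group $G$. Writing $g$ as a finite product of them, and shrinking the region slightly at each factor, we obtain (\ref{C:rs}).

The formula $\pi(\delta_h)\eta(A):=\eta(\delta_hA)$ defines unitaries on $\cK$. If $h$ is supported in a region $o'$, then $\pi(\delta_h)$ preserves the orthogonal complement of $\eta(\cB(o'))$. Fix a non-empty $o_0\Subset o$. Any $h\in\cD$ is a finite sum of functions supported in translates of $o_0$. So $\pi(\delta_h)$ is, up to a phase, a finite product of operators $U_1(g)\pi(\delta_{h'})U_1(g)^*$ with $h'$ supported in $o_0$. Applying (\ref{C:rs}) repeatedly, along a finite chain of regions between $o$ and $o_0$, we get $\xi\perp\eta(\delta_hA)$ for all $h\in\cD$ and $A\in\cB(o_0)$. Integration over $h$ gives $\xi\perp\eta(BA)$ for all $B\in\cB$.

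Finally, take $f$ supported in $o_0$ with $q(f)=1$, a continuous compactly supported probability density $\phi$, and $A_\varepsilon:=\int\phi(a)\,\delta_{\varepsilon af}\,\rd a$. The function $\psi(\delta_{af}B^*B\delta_{a'f})$ is continuous in $(a,a')$, so $\eta(BA_\varepsilon)\to\eta(B)$ as $\varepsilon\to0$. Therefore $\xi=0$.
\end{proof}

\begin{remark}
\label{C:gas}
Let $q(f)=1$, let $\phi$ be real, even, smooth and compactly supported, and put $A:=\int\phi(a)\delta_{af}\,\rd a$ and $\widehat\phi(x):=\int\phi(a)e^{iax}\rd a$. Then $\psi(A^n)=(2\pi)^{-1}\int\widehat\phi^{\,n}$. So the vacuum distribution of $N(A)$ is that of $\sum_j\widehat\phi(x_j)$, where $\{x_j\}$ is a Poisson process on $\bR$ of intensity $s/2\pi$. In particular, for $\phi\ne0$ none of its even truncated moments vanishes.
\end{remark}

\subsection{Commutators at large times}
\label{Cc}

We now show that commutators are as large as Lemma \ref{C:decay} permits. Given $A_0\in\cB(W)$ and a rapidly decreasing continuous function $\gamma$, we call $\int\gamma(r)\alpha_r(A_0)\,\rd r\in\overline\cB(W)$ a \emph{time average}; the integral converges strongly. If each $t_j$ is shifted by at most $R$, the right hand side of (\ref{C:bound}) grows at most by the factor $(1+2R)^{(n-1)/2}$. Hence \emph{Lemma \ref{C:decay} also holds for time averages}. When $\gamma$ is a Gaussian the time average is entire, and its complex translates are again time averages.

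\begin{lemma}
\label{C:lower}
There is a Hermitian time average $A$, with Gaussian $\gamma$, such that
\[
\lim_{t\to+\infty}\sqrt t\ \psi\big([A,\alpha_t(A)]^4\big)>0\ .
\]
\end{lemma}

\begin{proof}
Let $A_0:=\int\phi(a)\delta_{af}\,\rd a$ be as in Remark \ref{C:gas}, with $\phi\ne0$ and $f$ supported in $W$. For a non-constant $\epsilon\in\{0,1\}^8$ and $r\in\bR^8$, we first compute
\[
L_\epsilon(r):=\lim_{t\to+\infty}\sqrt t\ \psi\big(\alpha_{\epsilon_1t+r_1}(A_0)\cdots\alpha_{\epsilon_8t+r_8}(A_0)\big)\ .
\]
Put $F_e:=\sum_{j:\,\epsilon_j=e}a_j\,\alpha_{r_j}f$ for $e=0,1$. In the integral (\ref{C:npoint}) over $a\in\bR^8$, substitute $q(F_0)=-q(F_1)=p/\sqrt t$. By (\ref{C:asym}), $\Re w(F_0,\alpha_tF_1)-\kappa p^2$ is uniformly bounded and tends to $0$ for fixed $p$. Dominated convergence and (\ref{C:tail}) give
\[
L_\epsilon(r)=\sqrt{\frac\pi\kappa}\int\delta(q(F_0))\,\delta(q(F_1))\ e^{-w(F_0,F_0)/2-w(F_1,F_1)/2-i\sum_{i<j}a_ia_j\theta_{ij}}\prod_j\phi(a_j)\,\rd a_j\ .
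\]
Here $\theta_{ij}=\Im w(\alpha_{r_i}f,\alpha_{r_j}f)$ if $\epsilon_i=\epsilon_j$, and $\theta_{ij}=\pi\kappa(\epsilon_j-\epsilon_i)$ otherwise. So $L_\epsilon$ is bounded and continuous.

At $r=0$ the delta functions force $F_0=F_1=0$, and $\theta_{ij}=\pi\kappa(\epsilon_j-\epsilon_i)$ for all $i,j$. Consider the twisted convolution on $\bR^2$ with multiplier $\exp(-i\pi\kappa(p_0p'_1-p_1p'_0))$. Let $K_0$ and $K_1$ be the measures with density $\phi$ on the two coordinate axes. Then $L_\epsilon(0)$ is $\sqrt{\pi/\kappa}$ times the density of $K_{\epsilon_1}\cdots K_{\epsilon_8}$ at the origin. The commutator $D:=K_0K_1-K_1K_0$ has the density
\[
D(p_0,p_1)=-2i\,\phi(p_0)\phi(p_1)\sin(\pi\kappa\,p_0p_1)\ ,
\]
which is not zero, and $D^*=-D$. For a continuous compactly supported density $Z$ one has $(Z^*Z)(0)=\|Z\|^2_{L^2}$. Thus $D^2(0)=-\|D\|^2_{L^2}\ne0$, and therefore $D^4(0)=\|D^2\|^2_{L^2}>0$.

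Let $L$ be the signed sum of the sixteen functions $L_\epsilon$ that occur in the expansion of the fourth power of a commutator. We have shown that $L(0)=\sqrt{\pi/\kappa}\,D^4(0)>0$. Let $A$ be the time average of $A_0$ with a centred Gaussian probability density $\gamma$. By (\ref{C:bound}) and dominated convergence, the limit in the statement equals $\int L(r)\prod_j\gamma(r_j)\,\rd^8r$. This is real, and it is positive when $\gamma$ is narrow enough.
\end{proof}

\section{The Poisson net is not contained in a free theory}
\label{D}

From now on $\cA_s$ is the Poisson net of the weight (\ref{C:psi}), and $A$ is the element provided by Lemma \ref{C:lower}. We write
\[
a:=N(A)\ ,\qquad a_t:=N(\alpha_t(A))\ ,\qquad c_t:=[a,a_t]=N\big([A,\alpha_t(A)]\big)\ .
\]
The vector $c_t\Omega$ describes the event that one member of the gas is seen at both times $0$ and $t$. We first study the commutator on $\Omega$ and on $c_t\Omega$. We then prove that the states defined by the latter vectors are uniformly normal in the mean, and draw the conclusion.

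\subsection{Two behaviours of the commutator}
\label{Da}

\begin{lemma}
\label{D:two}
As $t\to+\infty$ the following assertions hold.
\begin{itemize}
\item[(i)] $\|[e^{ira},e^{ir'a_t}]\,\Omega\|\to0$ for all real $r,r'$.
\item[(ii)] $\sqrt t\,\|[a,a_t]\,c_t\Omega\|^2$ tends to a positive limit.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $u:=e^{irA}=1+B$ and $v_t:=\alpha_t(e^{ir'A})=1+B'_t$. By (\ref{C:bound}), the vectors $\eta(A^j\alpha_t(A)^l)$ and $\eta(\alpha_t(A)^lA^j)$ tend to $0$ for $j,l\ge1$, and so do the values of $\psi$ on these products. The exponential series converge in norm, uniformly in $t$. Hence $\eta([B,B'_t])\to0$ and $\psi([B,B'_t])\to0$. Since $u^*v_t^*uv_t-1=u^*v_t^*[B,B'_t]$, the rules (\ref{B:rules}) give
\[
\psi(u^*v_t^*uv_t-1)=\psi([B,B'_t])+\ip{\eta(v_tu-1)}{\eta([B,B'_t])}\ \longrightarrow\ 0\ .
\]
By (\ref{B:state}), $\|[\rho(u),\rho(v_t)]\Omega\|^2=2-2\Re\exp\big(s\psi(u^*v_t^*uv_t-1)\big)\to0$.

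$(ii)$ We have $\|c_t^2\Omega\|^2=\omega(c_t^4)$. Expand this by (\ref{B:moments}). Each block contributes $O(t^{-1/2})$ by (\ref{C:bound}), so $\omega(c_t^4)=s\,\psi([A,\alpha_t(A)]^4)+O(t^{-1})$. Now apply Lemma \ref{C:lower}.
\end{proof}

\subsection{Uniform normality in the mean}
\label{Db}

\begin{proposition}
\label{D:mean}
Let $X_t$ be one of the operators $c_t$, $a\,c_t$, $a_t\,c_t$. There is a constant $C$ such that, for all $T\ge1$ and all positive $y\in\cA_s(W)$,
\[
\int_0^T\ip{X_t\Omega}{y\,X_t\Omega}\,\rd t\le C\sqrt T\,\|y\Omega\|\ ,\qquad
\int_0^T\ip{X_t\Omega}{\alpha_t(y)\,X_t\Omega}\,\rd t\le C\sqrt T\,\|y\Omega\|\ .
\]
\end{proposition}

\begin{proof}
Put $Y_t:=X_t\,\alpha_{2\pi i}(X_t^*)$. By Lemma \ref{B:swap} the first integral equals $\ip{y\Omega}{\int_0^TY_t\Omega\,\rd t}$. We claim that
\begin{equation}
\label{D:renyi}
|\ip{Y_t\Omega}{Y_{t'}\Omega}|\le C\,(1+t)^{-1/2}\,(1+t'-t)^{-1/2}\ ,\qquad 0\le t\le t'\ .
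\end{equation}
The operator $Y_t$ is a product of at most four fields. Their arguments are polynomials in the time averages $A$ and $\alpha_{2\pi i}(A)$, placed at the times $0$ and $t$. One of the fields is $c_t$, and every monomial of its argument contains both times.

Expand $\omega(Y_t^*Y_{t'})$ by (\ref{B:moments}) and estimate each block by (\ref{C:bound}). Only the times $0\le t\le t'$ occur, and every block is bounded. If $c_t^*$ and $c_{t'}$ lie in the same block, this block contains all three times, so it is bounded by the right hand side of (\ref{D:renyi}). Otherwise, the block of $c_t^*$ contains the times $0$ and $t$ and is $O((1+t)^{-1/2})$. The block of $c_{t'}$ contains the times $0$ and $t'$, so its last gap is at least $t'-t$ and it is $O((1+t'-t)^{-1/2})$. This proves (\ref{D:renyi}).

Integrating (\ref{D:renyi}) we find $\|\int_0^TY_t\Omega\,\rd t\|^2\le8CT$, and the first inequality follows. The second integrand equals $\ip{\alpha_{-t}(X_t)\Omega}{y\,\alpha_{-t}(X_t)\Omega}$, and the same argument applies with the times $-t'\le-t\le0$.
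\end{proof}

\subsection{The main theorem}
\label{Dc}

We can now answer the question raised in the Introduction.

\begin{theorem}
\label{D:main}
For every $s>0$, the Poisson net $\cA_s$ is a vacuum net over the four-dimensional de Sitter spacetime which is \textbf{not contained in a free theory}. In particular, it is not isomorphic to a covariant subnet of any vacuum theory of Bose and Fermi generalized free fields, nor of the tensor product of such a theory with any number of massless scalar fields with compactified zero mode.
\end{theorem}

\begin{proof}
By Theorem \ref{B:net} and Proposition \ref{C:weight}, $\cA_s$ is a vacuum net. Suppose that $\cA_s(W)$ embeds in a free system $(\cM,\alpha,\Omega)$. We identify $\cA_s(W)$ with its image and $\cH$ with the subspace $\overline{\cA_s(W)\Omega}$. Let $E:\cM\to\cA_s(W)$ be the conditional expectation given by Takesaki's theorem. It commutes with $\alpha_t$, and for $y\in\cM$ and $\zeta\in\cH$ we have $\ip{\zeta}{y\zeta}=\ip{\zeta}{E(y)\zeta}$ and $\|E(y)\Omega\|\le\|y\Omega\|$. Hence Proposition \ref{D:mean} holds for all positive $y\in\cM$.

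For a continuous family of vectors $\zeta_t$ we set
\[
\mean{\zeta_t}:=\limsup_{T\to\infty}\Big(\frac1{\sqrt T}\int_0^T\|\zeta_t\|^2\,\rd t\Big)^{1/2}\ .
\]
This satisfies the triangle inequality. Let $\xi_t:=c_t\Omega$. Proposition \ref{D:mean} with $y=1$ and Lemma \ref{D:two}(ii) give
\begin{equation}
\label{D:size}
\mean{\xi_t}<\infty\ ,\qquad \mean{\,[a,a_t]\,\xi_t}>0\ .
\end{equation}

By Lemma \ref{D:two}(i), Lemma \ref{A:norm} applies to the group $\cV_0:=\{e^{ira}\,|\,r\in\bR\}$. Let $\cM_1,\cM_2$ be the resulting algebras. Given $R\ge1$, the truncation $b:=a\,1_{[-R,R]}(a)$ belongs to the weak closure of both. By Kaplansky's theorem there are self-adjoint $x\in\cM_1$ and $y\in\cM_2$, of norm at most $R$, such that
\[
\|(b-x)\Omega\|\le R^{-5}\ ,\qquad \|(b-y)\Omega\|\le R^{-5}\ .
\]
So the vectors $(b-x)^2\Omega$ and $(b-y)^2\Omega$ have norm at most $2R^{-4}$. Moreover $\|(a-b)^2\Omega\|\le R^{-4}\|a^6\Omega\|$. We apply Proposition \ref{D:mean} to these three squares; for the unbounded one we use monotone convergence. Writing $y_t:=\alpha_t(y)$, we obtain
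\begin{equation}
\label{D:error}
\mean{(a-x)X_t\Omega}\le C'R^{-2}\ ,\qquad \mean{(a_t-y_t)X_t\Omega}\le C'R^{-2}\ ,
\end{equation}
for $X_t=c_t,\ ac_t,\ a_tc_t$, with $C'$ independent of $R$.

Now observe that
\[
[a,a_t]\,\xi_t=[x,y_t]\,\xi_t+(a-x)\,a_t\xi_t+x\,(a_t-y_t)\,\xi_t-(a_t-y_t)\,a\xi_t-y_t\,(a-x)\,\xi_t\ .
\]
Since $\|[x,y_t]\|\to0$ and $\mean{\xi_t}<\infty$, we have $\mean{[x,y_t]\xi_t}=0$. The other four terms are estimated by (\ref{D:error}), and we conclude that
\[
\mean{\,[a,a_t]\,\xi_t}\le2C'(1+R)\,R^{-2}\ .
\]
As $R$ is arbitrary, this contradicts (\ref{D:size}). The last assertion follows from Remarks \ref{A:ex} and \ref{C:compact}.
\end{proof}

\section{Concluding remarks}

We have shown that, in four dimensions, the axioms for a vacuum on the de Sitter spacetime have solutions that cannot be found inside generalized free fields. The solutions have positive metric and observables in every open region, and they are infinitely divisible without being Gaussian.

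The Poisson net is nevertheless built from free ingredients, and it is a \emph{limit} of subtheories of free fields. Take $n$ independent fields of mass $m$, and let $m\to0$ with $n\,(2\pi/\lambda_m)^{1/2}\to s$. By (\ref{C:approx}), the truncated functions of the sum of the $n$ copies of $\pi_m(A)$ converge to those of $N(A)$. Thus the class of theories contained in free ones is not closed under convergence of correlation functions. We do not know whether its closure exhausts the vacuum nets in four dimensions.

Our argument uses the curvature twice. It makes the zero mode a recurrent diffusion, and it produces the constant tail (\ref{C:tail}) of the commutator. Neither feature is present for the massless field on the four-dimensional Minkowski spacetime, where the question remains open. On the other hand, Theorem \ref{B:net} applies to any local weight. The search for further de Sitter vacua may therefore be carried out among theories whose invariant state cannot be normalized, such as scalar fields with a potential that is unbounded from below.

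\end{document}
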